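\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tbq}{tb_{\mathbb Q}}
\newcommand{\rotq}{rot_{\mathbb Q}}

\begin{document}

\title{Contact $(+1)$-surgeries and the vanishing of the contact invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Li and Wu proved that contact $(+1)$-surgery on a Legendrian knot in a contact rational homology 3-sphere has vanishing Ozsv\'ath--Szab\'o invariant when the $\tau$-Bennequin inequality for the knot is strict. We extend this to arbitrary ambient manifolds and prove a converse: every closed contact 3-manifold with vanishing invariant is obtained by such a surgery. The surgery can be performed in a Stein fillable manifold, along a knot whose classical invariants are universal constants.
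\end{abstract}

\maketitle

\section{Introduction}

The Ozsv\'ath--Szab\'o invariant $c(\xi)\in\widehat{HF}(-Y)$ of a contact 3-manifold $(Y,\xi)$ is zero when $\xi$ is overtwisted and nonzero when $\xi$ is Stein fillable \cite{os}. Our contact 3-manifolds are closed and connected, and coefficients are in $\mathbb Z/2\mathbb Z$. Every contact 3-manifold has a contact $(\pm1)$-surgery diagram in $(S^3,\xi_{st})$ \cite{dg2}, and $(-1)$-surgery, also called Legendrian surgery, preserves nonvanishing of the invariant. Vanishing is therefore always created by a $(+1)$-surgery, and one would like to know by what mechanisms.

One mechanism was found by Ding, Li and Wu. Suppose $c(\xi)\ne0$. Each oriented rationally null-homologous knot $K\subset Y$ then has an invariant $\tau^*_\xi(K)=\tau^*_{c(\xi)}(Y,K)$, which bounds the classical invariants of its Legendrian representatives $L$ \cite{lw}. Write $(Y_{+1}(L),\xi_{+1}(L))$ for the result of contact $(+1)$-surgery on $L$. According to \cite[Theorem 1.1]{dlw}, if $Y$ is a rational homology 3-sphere and
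\begin{equation}\label{eq:dlw}
\tbq(L)+|\rotq(L)|<2\tau^*_\xi(K)-1,
\end{equation}
then $c(\xi_{+1}(L))=0$.

For knots in $(S^3,\xi_{st})$, the exact vanishing criteria are due to Golla \cite{gol} and Mark--Tosun \cite{mt}. Wan \cite{wan} removed the sign ambiguity that is responsible for the absolute value in \eqref{eq:dlw}. Criteria in terms of Legendrian knot invariants appear in \cite{sa,sv,ma}. All of these results start from a given knot, and for a given knot \eqref{eq:dlw} is not necessary. For instance, a single stabilization of the right-handed trefoil with $tb=1$ makes the two sides equal, although its $(+1)$-surgery is overtwisted.

We ask instead which contact manifolds are reached by \eqref{eq:dlw}. The answer is: all those with vanishing invariant. Since $\tau^*_\xi$ can depend on the orientation of the knot, it is convenient to set
$$\delta(L)=\tau^*_\xi(K)+\tau^*_\xi(-K)-\tbq(L)-1 .$$
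This number is nonnegative, and it is positive whenever \eqref{eq:dlw} holds; see Section~\ref{sec:inv}.

\begin{theorem}\label{thm:main}
For any contact 3-manifold $(M,\eta)$, the following are equivalent.
\begin{enumerate}
\item The contact invariant $c(\eta)$ vanishes.
\item $(M,\eta)$ is the result of contact $(+1)$-surgery on a rationally null-homologous Legendrian knot $L$ with $\delta(L)>0$, in a contact 3-manifold with nonzero invariant.
\item $(M,\eta)$ has a surgery diagram in $(S^3,\xi_{st})$ consisting of a single knot $L$ with coefficient $+1$ and a link $\mathbb L$ with coefficients $-1$, with the following properties. In the Stein fillable manifold $(Y,\xi)$ obtained by Legendrian surgery on $\mathbb L$, the knot $L$ is rationally null-homologous,
$$\tbq(L)=-\tfrac{10}{11},\qquad|\rotq(L)|=\tfrac5{11},$$
and one of its orientations satisfies \eqref{eq:dlw}.
\end{enumerate}
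In (3) we may also require $H_1(Y;\mathbb Z)\cong H_1(M;\mathbb Z)\oplus\mathbb Z/11\mathbb Z$.
\end{theorem}

The theorem concerns the ordinary, untwisted invariant and makes no assumption on $M$. Its substance is the implication (1)$\Rightarrow$(3). It is a Floer-theoretic counterpart of the fact that a contact 3-manifold is overtwisted exactly when it is $(+1)$-surgery on a stabilized knot \cite{oz,cmp}. Surgery presentations with few $+1$ coefficients are not new (compare \cite{dgs,ce}); the point here is the control of $\tau^*_\xi$.

If $M$ is a rational homology 3-sphere, then so is the manifold $Y$ in (3). Hence we obtain the converse of the theorem of Ding, Li and Wu in its original setting.

\begin{corollary}\label{cor:qhs}
A contact rational homology 3-sphere has vanishing contact invariant if and only if it results from a surgery satisfying the hypotheses of \cite[Theorem 1.1]{dlw}.
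\end{corollary}

In particular, the conclusion of that theorem cannot be strengthened: any property of contact rational homology 3-spheres that follows from \eqref{eq:dlw} already follows from the vanishing of the invariant.

The implication (2)$\Rightarrow$(1) is the first part of the next statement. The second part shows that, for a fixed rational homology 3-sphere $M$, the margin in \eqref{eq:dlw} cannot be made arbitrarily large.

\begin{proposition}\label{prop:vanish}
Let $L$ be a rationally null-homologous Legendrian knot in a contact 3-manifold $(Y,\xi)$ with $c(\xi)\neq0$.
\begin{enumerate}
\item If $\delta(L)>0$, then $c(\xi_{+1}(L))=0$.
\item If $Y$ is a rational homology 3-sphere, then $\dim\widehat{HF}(Y_{+1}(L))\ge\delta(L)-1$.
\end{enumerate}
\end{proposition}

To prove (1)$\Rightarrow$(3), we construct the surgery dual of $L$ inside $M$. Legendrian surgery on it must be Stein fillable, yet a single stabilization must kill the sutured invariant of its complement. We obtain it as a cable of a Whitehead double. The companion of the double carries many negative stabilizations, which is compatible with fillability. Once the double itself is stabilized, the signs of the stabilizations on the companion can be changed at will. A companion with many stabilizations of both signs then detects the vanishing of $c(\eta)$.

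The local move that changes these signs comes from the classification of Legendrian twist knots and Whitehead doubles \cite{efm,env,ev}. Absorbing a monodromy into a boundary multitwist is likewise a known technique; see \cite{bmv}.

\section{Invariants of knots in contact 3-manifolds}\label{sec:inv}

\subsection{The $\tau$-invariants}
Let $K\subset Y$ be an oriented rationally null-homologous knot. Fix a rational Seifert surface for $K$, and use its reverse for $-K$. The choice matters only if $b_1(Y)>0$. The knot defines the Alexander filtration on $\widehat{CF}(Y)$, whose levels within one Spin$^c$ structure differ by integers. For a nonzero class $x$, let $\tau_x(Y,K)$ be the lowest level containing a cycle that represents $x$. By \cite[Proposition 2.3]{lw},
$$\tau^*_\xi(K)=-\tau_{c(\xi)}(-Y,K).$$

\begin{theorem}[{\cite[Theorem 1.1]{lw}}]\label{thm:lw}
If $c(\xi)\neq0$ and $L$ is an oriented Legendrian representative of $K$, then $\tbq(L)+\rotq(L)\le2\tau^*_\xi(K)-1$.
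\end{theorem}

Applying this to both orientations and adding gives $\delta(L)\geq0$. If \eqref{eq:dlw} holds, then one of the two inequalities is strict, so $\delta(L)>0$.

\begin{theorem}[{\cite[Theorem 1]{hr}}]\label{thm:hr}
Let $W$ be a cobordism from $Y_1$ to $Y_2$, and let $\Sigma\subset W$ be a smooth oriented cobordism between rationally null-homologous knots $K_1$ and $K_2$. If $F_{W,\mathfrak t}(x)=y\neq0$ in $\widehat{HF}(Y_2)$, then
$$\langle c_1(\mathfrak t),[\Sigma]\rangle+[\Sigma]^2+2\tau_y(Y_2,K_2)-2\tau_x(Y_1,K_1)\le2g(\Sigma).$$
Here $[\Sigma]\in H_2(W;\mathbb Q)$ is defined by capping with the rational Seifert surfaces.
\end{theorem}

\subsection{Legendrian invariants}
We write $S_\pm$ for positive and negative stabilization. For a Legendrian knot $L$, let $EH(L)$ be the Honda--Kazez--Mati\'c invariant of the complement of a standard neighborhood of $L$. Let $\mathfrak L(L)$ and $\widehat{\mathfrak L}(L)$ be the minus and hat invariants of \cite{loss}. We use the following facts.

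\begin{itemize}
\item[(E1)] If $L'$ lies in a standard neighborhood of $L$ and $EH(L)=0$, then $EH(L')=0$. This follows from the gluing map of \cite{hkm}, since the complement of $L'$ contains that of $L$.

\item[(E2)] Let $L$ be null-homologous. Then $\mathfrak L(S_+L)=U\cdot\mathfrak L(L)$, and $\mathfrak L(L)$ is annihilated by a power of $U$ if $c(\xi)=0$ \cite{loss}. Moreover, $HFK^-(-Y,L)$ is the direct limit of the sutured groups of the complements of the knots $S_-^bL$, and $\mathfrak L(L)$ is the limit of the classes $EH(S_-^bL)$ \cite{evz}.

\item[(E3)] Let $L$ be rationally null-homologous. There is a generator $\mathbf x$ of $\widehat{CF}(-Y)$ that represents $c(\xi)$ and whose class in the associated graded complex is $\widehat{\mathfrak L}(L)$ \cite{loss}. The filtration in question is that of one of the two orientations of the knot, and the level of $\mathbf x$ is
$$-\tfrac12\big(\tbq(L)-\rotq(L)+1\big)$$
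by \cite[Theorem 1.6]{ost}.

\item[(E4)] Attach to the complement of $L$ a basic slice whose new boundary has meridional dividing curves. The sutured invariants for the two signs of the slice are $\widehat{\mathfrak L}(L)$ and $\widehat{\mathfrak L}(-L)$ \cite{sv}.
\end{itemize}

The original sources for (E3) and (E4) consider null-homologous knots. Homology enters only through the normalization of the Alexander grading, which is computed by evaluating the relative Euler class of the contact planes on a Seifert surface. The same computation applies to a rational Seifert surface; see \cite[Section 3.1]{lwz}.

\begin{lemma}\label{lem:torsion}
If $c(\eta)=0$ and $B$ is a null-homologous Legendrian knot in $(M,\eta)$, then $EH(S_+^aS_-^bB)=0$ for some $a,b\ge0$.
\end{lemma}

\begin{proof}
By (E2), $\mathfrak L(S_+^aB)=U^a\cdot\mathfrak L(B)=0$ for some $a$. A class that is zero in a direct limit is zero at a finite stage.
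\end{proof}

\section{Contact $(+1)$-surgeries with vanishing contact invariants}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Let $W$ be the trace of the surgery. Regard $-W$ as a cobordism from $-Y$ to $-Y_{+1}(L)$. The core of the 2-handle, with a tube to the outgoing end, is an annulus $\Sigma$ from $K$ to an unknot, and $[\Sigma]^2=-\tbq(L)-1$.

(1) The sum of the maps $F_{-W,\mathfrak t}$ sends $c(\xi)$ to $c(\xi_{+1}(L))$ \cite{os}. If the latter is nonzero, then $F_{-W,\mathfrak t}(c(\xi))\neq0$ for some $\mathfrak t$. Put $k=\langle c_1(\mathfrak t),[\Sigma]\rangle$. All $\tau$-invariants of an unknot are zero, so Theorem~\ref{thm:hr}, applied to $\Sigma$ and to $-\Sigma$, gives
$$2\tau_\xi^*(K)\le\tbq(L)+1-k,\qquad2\tau_\xi^*(-K)\le\tbq(L)+1+k.$$
Adding these yields $\delta(L)\le0$.

(2) We use the mapping cone formula as set out in \cite[Section 2.3]{dlw}. The group $\widehat{HF}(-Y_{+1}(L))$ is the homology of the cone of a map $\Phi=v+h$, from a sum of hook complexes $C\{\max(i,j-s)=0\}$ to a sum of copies of $\widehat{CF}(-Y)$. The Spin$^c$ structures on $-W$ that extend $\mathfrak s_\xi$ are labeled by the number $k$ above, which ranges over a coset of $2\mathbb Z$. Each $k$ labels a copy $B_k$ of $\widehat{CF}(-Y,\mathfrak s_\xi)$. This copy receives $v$ from the hook whose corner is at Alexander level $\frac12(k-\tbq(L)-1)$.

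Suppose this level exceeds $\tau_{c(\xi)}(-Y,K)$. As in the proof of \cite[Theorem 1.1]{dlw}, a representative of $c(\xi)$ below the corner gives a class $a_k$ with $v_*a_k=c(\xi)\in H_*(B_k)$ and $h_*a_k=0$. Reversing $K$ exchanges $v$ with $h$ and $k$ with $-k$. So if
$$\tbq(L)+1-2\tau_\xi^*(K)<k<2\tau^*_\xi(-K)-\tbq(L)-1,$$
there is also a class $b_k$ with $h_*b_k=c(\xi)\in H_*(B_k)$ and $v_*b_k=0$.

The classes $a_k+b_k$ lie in $\ker\Phi_*$, and they are linearly independent because their images under $v_*$ are. The displayed interval has length $2\delta(L)$, so it contains at least $\delta(L)-1$ values of $k$. Finally, $\ker\Phi_*$ is a quotient of the homology of the cone.
\end{proof}

The next lemma lets us verify \eqref{eq:dlw} from within the surgered manifold.

\begin{lemma}\label{lem:dual}
Let $L$ be as in Proposition~\ref{prop:vanish}, and let $C\subset Y_{+1}(L)$ be its Legendrian surgery dual. If $EH(S_+C)=0$, then one orientation $K$ of $L$ satisfies
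$$2\tau^*_\xi(K)-1\geq\tbq(L)-|\rotq(L)|+2.$$
In particular, \eqref{eq:dlw} holds if $|\rotq(L)|<1$.
\end{lemma}

\begin{proof}
The knots $L$ and $C$ have the same complement. The complement of $S_+C$ is obtained from it by attaching a basic slice. The new dividing slope is the slope of Legendrian surgery on $C$, which is the meridian of $L$. By (E4), $\widehat{\mathfrak L}(L)=0$ for one orientation of $L$.

The generator $\mathbf x$ of (E3) is therefore a boundary in the associated graded complex. So it is homologous in $\widehat{CF}(-Y)$ to a cycle whose level is lower by at least one. For one orientation $K$ this gives
$$\tau_{c(\xi)}(-Y,K)\le-\tfrac12\big(\tbq(L)-|\rotq(L)|+1\big)-1,$$
which is the assertion.
\end{proof}

\section{Stabilizations of Legendrian satellites}

Identify a standard neighborhood of an oriented Legendrian knot $K$ with a neighborhood of the zero section of $J^1(S^1)$, oriented to the right. A Legendrian knot $Q\subset J^1(S^1)$ then determines a satellite $Q(K)$, which is well defined up to Legendrian isotopy \cite{nt}. Suppose the front of $Q$ consists of $k$ parallel strands over some interval. Then $Q(S_\pm K)$ is the satellite of $K$ whose pattern is obtained by inserting the $k$-copy of a zigzag over that interval. Read from left to right, the zigzag descends for $S_+$ and ascends for $S_-$.

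We need five fronts of two-strand tangles.
\begin{itemize}
\item $X$ is a single crossing with no cusps.
\item In $Z$, the strand entering at the top makes a descending zigzag and leaves at the bottom. The other strand has no cusps and crosses the middle segment of the zigzag once.
\item $S$ is the reflection of $Z$ in a horizontal line.
\item $z$ and $s$ are trivial tangles with, respectively, a descending and an ascending zigzag on the top strand.
\end{itemize}
We write concatenation from left to right. Up to planar isotopy, the 2-copy of a descending zigzag is $ZZ$, and that of an ascending zigzag is $SS$.

In each of $ZX$ and $XS$, one cusp pokes through the other strand and can be withdrawn by a second Legendrian Reidemeister move. This gives the first two of the following isotopies relative to the endpoints, and the third follows from them:
\begin{equation}\label{eq:moves}
ZX=z,\qquad XS=s,\qquad zS=ZXS=Zs.
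\end{equation}

\begin{lemma}\label{lem:flex}
Let $Q$ be an oriented Legendrian knot in $J^1(S^1)$ whose front consists, over some interval, of two oppositely oriented strands. For every oriented Legendrian knot $K$, the knots $S_+S_-Q(S_-K)$ and $S_+S_-Q(S_+K)$ are Legendrian isotopic.
\end{lemma}

\begin{proof}
Before stabilizing, the two patterns differ only in that one contains $SS$ where the other contains $ZZ$. Consider one of the two tangles $S$.

In $zS$, the extra zigzag descends and lies on the strand that enters at the top. In $Zs$, it ascends and lies on the other strand. The strands are oppositely oriented, so these two zigzags are stabilizations of the same sign. By \eqref{eq:moves}, we can therefore replace $S$ by $Z$ in the presence of one stabilization of a suitable sign, and that stabilization is still present afterwards.

The pattern is connected, so stabilizations can be slid to any point of it. One stabilization of each sign is available, so we can convert the two tangles in turn.
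\end{proof}

Let $Z(K)$ denote the satellite whose pattern is the closure of $Z$, oriented to the right. It is the $(2,-1)$-cable of $K$ with respect to the contact framing.

\begin{lemma}\label{lem:cable}
Let $K$ be a null-homologous oriented Legendrian knot, and put $C=Z(K)$.
\begin{enumerate}
\item $tb(C)=4\,tb(K)-2$ and $rot(C)=2\,rot(K)+1$.
\item $S_+C$ is a satellite of $S_+K$.
\item The result of Legendrian surgery on $C$ is obtained from the result of Legendrian surgery on $K$ by one further Legendrian surgery.
\end{enumerate}
\end{lemma}

\begin{proof}
The pattern has winding number two, one negative crossing and two downward cusps. This gives (1). The knot $S_+C$ has pattern $Zz=ZZX$, so it is $X(S_+K)$. This gives (2).

By (1), the contact framing of $C$ is the framing of the cabling torus. Legendrian surgery on $C$ thus turns the standard neighborhood of $K$ into another solid torus. Its meridian has slope $(2\cdot(-1)-1)/2^2=-3/4$ with respect to the contact framing of $K$ \cite[Section 7]{gor}. The new solid torus is tight: if we embed the neighborhood of $K$ in $(S^3,\xi_{st})$, then the surgery takes place in a Stein fillable manifold and yields another one.

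So Legendrian surgery on $C$ is a contact $(-3/4)$-surgery on $K$. Since $-\frac34-1=-2-\frac1{-4}$, every such surgery is Legendrian surgery on $K$ together with a twice stabilized push-off of $K$ \cite{dg2,dgs}. This proves (3).
\end{proof}

\section{Legendrian surgeries with Stein fillable results}

Let $\mathcal S$ be the class of contact manifolds obtained from $(S^3,\xi_{st})$ by Legendrian surgery on a link. Its members are Stein fillable, and it is closed under Legendrian surgery.

\subsection{Open books}
We use standard facts about supporting open books \cite{gi,et2}. A homologically nontrivial simple closed curve $\gamma$ on a page has a Legendrian realization, also denoted $\gamma$, whose contact framing is the page framing. Legendrian surgery on it multiplies the monodromy by the right-handed Dehn twist $D_\gamma$. Such a curve is a cycle in some spine of the page, and the spine can be made Legendrian, with the page as its ribbon.

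The following two positive stabilizations can be carried out in an arbitrarily small Darboux ball centered on an edge of the spine.
\begin{itemize}
\item \emph{Adding a loop.} On a chosen side of the edge, attach a short Legendrian arc that ends on a small unknot $u$ with $tb(u)=-1$. The page gains a hole with boundary parallel to $u$, and the monodromy is multiplied by $D_u$.
\item \emph{Plumbing.} Add a small unknot $b$ with $tb(b)=-1$ that crosses the edge at one point. The page gains a 1-handle joining the two sides of the edge, and the monodromy is multiplied by $D_b$.
\end{itemize}
Pushing a Legendrian curve on the page across the hole of a new loop stabilizes it. The sign depends only on the side of the oriented curve on which the hole lay \cite[Lemma 3.3]{et1}.

\begin{lemma}\label{lem:sat}
Let $K$ be a cycle of a Legendrian spine, and perform stabilizations as above in small balls centered on $K$. Let $R$ be the ribbon of the union of $K$ and the new edges. Suppose that a simple closed curve $\gamma\subset R$ runs exactly once along some edge, and runs $k$ times along an edge of $K$. Then $\gamma$ is realized as a satellite of $K$ whose pattern consists of $k$ strands over some interval.
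\end{lemma}

\begin{proof}
The ribbon lies in a standard neighborhood of $K$. Near $R$ the contact form is $dt+\lambda$, where $\lambda$ is a Liouville form on $R$ that vanishes along the spine and equals $-y\,dx$ along the edges. Isotope $\gamma$ close to the spine, so that it consists of graphs over $x$ along each edge and $\int_\gamma\lambda$ is small. By moving it sideways along the edge that it traverses once, we can arrange $\int_\gamma\lambda=0$. Then $\gamma$ lifts to a Legendrian knot near $R$. Over the given edge of $K$, the lift consists of $k$ graphs.
\end{proof}

\subsection{Positive words}
A \emph{positive word} is a product of right-handed twists along homologically nontrivial curves. Write $f\preceq g$ if $f^{-1}g$ is a positive word. In that case the open book with monodromy $g$ is obtained from the one with monodromy $f$ by Legendrian surgery.

Conjugates of positive words are positive, so a positive factor can be moved from one side of a product to the other. In particular, if $w$ is obtained by deleting letters from a positive word $w'$, then $w\preceq w'$.

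\begin{lemma}\label{lem:absorb}
Let $F$ be a surface of genus $g\ge1$ with connected boundary, let $\phi$ be a mapping class of $F$, and let $n\geq2$. There is an integer $G\geq g$ with the following property. Suppose $P\supset F$ is a surface of genus $G$ with $n$ boundary components, and let $\Delta$ be the product of the twists about them. Then $h\preceq\phi\Delta$ for some open book $(P,h)$ supporting $(S^3,\xi_{st})$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_{2g}$ be a chain of curves filling $F$. The chain relation states that
$$D_{\partial F}=(D_{c_1}\cdots D_{c_{2g}})^{4g+2}.$$
This element is central in the mapping class group of $F$. So $D_\gamma^{-1}D_{\partial F}$ is a positive word for every nonseparating curve $\gamma$ in $F$. Twists along such curves generate the group. Hence there is a positive word $w$ in the $D_{c_i}$, representing a power of $D_{\partial F}$, such that $\phi w$ is positive.

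Consider the open book of the torus link $T(n,kn)$, which supports $\xi_{st}$. Its page has $n$ boundary components and genus $G=(n-1)(kn-2)/2$. Its monodromy $h$ satisfies $h^{kn}=\Delta$. Moreover, $h$ is a positive word whose letters include the twists along a chain of $kn-1$ curves.

Choose $k$ so large that $kn-1$ exceeds both $2g$ and the length of $w$. By the classification of surfaces, we can identify this page with $P$ so that the first $2g$ curves of its chain become $c_1,\dots,c_{2g}$. Taking one letter from each factor $h$, we get $w\preceq h^{kn-1}$. Thus $\phi\Delta=(\phi w)w'h$ with $w'$ positive.
\end{proof}

\subsection{The companion and its double}

\begin{proposition}\label{prop:companion}
Every contact 3-manifold $(M,\eta)$ contains an oriented null-homologous Legendrian knot $B$ with the following property. For each $N\geq0$ there is a pattern $Q_1$, consisting of a single rightward strand over some interval, such that Legendrian surgery on
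$$A=S_-^NQ_1(B)$$
gives a member of $\mathcal S$.
\end{proposition}

\begin{proof}
Take a supporting open book $(F,\phi)$ with connected binding and genus $g\geq1$, and add a loop $u_0$. Call the boundary component that is not parallel to $u_0$ the \emph{outer} one. Let $B$ be the Legendrian realization of a curve parallel to it. Smoothly, $B$ is the original binding, so it is null-homologous. Orient it so that pushing it across a loop on its outer side is a negative stabilization. Choose a Legendrian spine containing $B$.

Given $N$, let $G$ be supplied by Lemma~\ref{lem:absorb} with $n=N+2$. Add a loop on the outer side of $B$, and then plumb across the circle of that loop. This raises the genus by one and does not change the number of boundary components. Do this $G-g$ times, and let $\psi$ be the product of the twists introduced.

The curve parallel to the new outer boundary runs once along $B$. By Lemma~\ref{lem:sat}, it is realized as $Q_1(B)$, with $Q_1$ as in the statement. Now add $N$ loops $u_1,\dots,u_N$ on the outer side. The curve parallel to the outer boundary becomes $A=S_-^NQ_1(B)$.

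The resulting page $P$ has genus $G$, and its boundary components are parallel to $A,u_0,\dots,u_N$. Legendrian surgery on $A$ has monodromy
$$\phi\,\psi\,D_{u_0}\cdots D_{u_N}D_A=\psi\,\phi\Delta .$$
Since $\psi$ is positive, Lemma~\ref{lem:absorb} shows that this manifold belongs to $\mathcal S$.
\end{proof}

\begin{proposition}\label{prop:double}
Let $A$ be an oriented Legendrian knot in $(M,\eta)$ on which Legendrian surgery gives a member of $\mathcal S$. There is a pattern $Q_2$, consisting of two oppositely oriented strands over some interval, such that $K=S_-Q_2(A)$ has the following properties.
\begin{enumerate}
\item $K$ is null-homologous, with $tb(K)=-2$ and $rot(K)=-3$.
\item Legendrian surgery on $K$ gives a member of $\mathcal S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a supporting open book $(P,\Phi)$ with a Legendrian spine containing $A$. Plumb an unknot $b$ across $A$. Then add two loops $u$ and $u'$ on the same side of an edge of $A$. This gives an open book $(P',\Phi D_bD_uD_{u'})$ for $(M,\eta)$.

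The ribbon of $A$, $b$ and the first loop is a torus with two boundary components. One is parallel to $u$; call the other $K_0$. The curve $K_0$ runs once along $u$, and twice along $A$ in opposite directions. By Lemma~\ref{lem:sat}, it is realized as $Q_2(A)$, with $Q_2$ as in the statement.

Adding the second loop gives a torus $R$ with three boundary components $K$, $u$ and $u'$. The curve $K$ is obtained by pushing $K_0$ across the new hole, so it is a stabilization of $K_0$.

(1) In $R$, the curve $K$ is homologous to $u+u'$, suitably oriented. These are split unknots with $tb=-1$ and $rot=0$. So $K$ is null-homologous, and bilinearity of the linking form on $H_1(R)$ gives $tb(K)=-2$.

Along the page, $\eta$ is homotopic to the tangent plane field. The rotation numbers of the boundary curves of a subsurface therefore add up, for one choice of orientation, to its Euler characteristic. With this choice, $rot(K_0)=-2$ and $rot(K)=-3$. In particular $K=S_-K_0$.

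(2) Put $a_1=A$. Let $a_2$ be obtained by pushing $a_1$ across the first hole, and $a_3$ by pushing $a_2$ across the second. These three disjoint curves cut $R$ into three pairs of pants, and $b$ meets each of them once. The star relation reads
$$D_uD_{u'}D_K=(D_{a_1}D_{a_2}D_{a_3}D_b)^3 .$$
The monodromy of Legendrian surgery on $K$ is therefore
$$\Phi D_b\,(D_{a_1}D_{a_2}D_{a_3}D_b)^3\ \succeq\ \Phi D_A\cdot D_{a_2}D_{a_3}D_b .$$
Each of $a_2$, $a_3$ and $b$, in turn, runs once over one new 1-handle of $P'$ and misses the later ones. So the right-hand side defines a threefold positive stabilization of $(P,\Phi D_A)$. That open book supports Legendrian surgery on $A$, which belongs to $\mathcal S$.
\end{proof}

\section{Contact 3-manifolds with vanishing contact invariants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stein fillable manifolds have nonzero invariant, and \eqref{eq:dlw} implies $\delta(L)>0$. So (3) implies (2). By Proposition~\ref{prop:vanish}, (2) implies (1).

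Assume (1), and let $B$ be the knot of Proposition~\ref{prop:companion}. By Lemma~\ref{lem:torsion}, we can choose $a$ and $b$ with
\begin{equation}\label{eq:zero}
EH(S_+^aS_-^bB)=0 .
\end{equation}
Apply Proposition~\ref{prop:companion} with $N=a+b$, then Proposition~\ref{prop:double}, and then take a cable:
$$A=S_-^NQ_1(B),\qquad K=S_-Q_2(A),\qquad C=Z(K).$$
By Proposition~\ref{prop:double} and Lemma~\ref{lem:cable}, the knot $C$ is null-homologous, with $tb(C)=-10$ and $rot(C)=-5$. Moreover, Legendrian surgery on $C$ gives a manifold $(Y,\xi)\in\mathcal S$. The smooth surgery coefficient is $-11$, so $H_1(Y)\cong H_1(M)\oplus\mathbb Z/11\mathbb Z$.

Let $L\subset Y$ be a Legendrian push-off of $C$. Contact $(+1)$-surgery on $L$ returns $(M,\eta)$, with surgery dual $C$ \cite[Proposition 8]{dg1}. The knot $L$ has order $11$. Give it the rational Seifert surface coming from the Seifert surface of $C$. The usual computation of classical invariants after surgery (see \cite[Lemma 4.1]{dlw}) gives
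$$\tbq(L)=\frac{tb(C)}{1-tb(C)}=-\frac{10}{11},\qquad|\rotq(L)|=\frac{|rot(C)|}{1-tb(C)}=\frac5{11}.$$
Write $(Y,\xi)$ as Legendrian surgery on a link $\mathbb L\subset(S^3,\xi_{st})$, and Legendrian isotope $L$ off the surgery tori. This gives a diagram of the required form. By Lemma~\ref{lem:dual}, it remains only to prove that $EH(S_+C)=0$.

Applying Lemma~\ref{lem:flex} $a$ times, we obtain a Legendrian isotopy
$$S_+K=S_+S_-Q_2\big(S_-^{N}Q_1(B)\big)\ \simeq\ S_+S_-Q_2\big(S_+^aS_-^bQ_1(B)\big).$$
The pattern $Q_1$ consists of one rightward strand over an interval, so
$$S_+^aS_-^bQ_1(B)\simeq Q_1(S_+^aS_-^bB).$$
Hence $S_+K$ is Legendrian isotopic into a standard neighborhood of $S_+^aS_-^bB$. By \eqref{eq:zero} and (E1), $EH(S_+K)=0$. By Lemma~\ref{lem:cable}(2), $S_+C$ is a satellite of $S_+K$. A second application of (E1) gives $EH(S_+C)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qhs}]
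If $H_1(M)$ is finite, then so is $H_1(Y)\cong H_1(M)\oplus\mathbb Z/11\mathbb Z$. So the surgery in Theorem~\ref{thm:main}(3) satisfies the hypotheses of \cite[Theorem 1.1]{dlw}. The other direction is that theorem.
\end{proof}

\begin{remark}
The construction of $(Y,\xi,L)$ does not use the vanishing of $c(\eta)$. It produces a presentation of any contact 3-manifold for each $N\geq0$. By (E1), equation \eqref{eq:zero} persists when $b$ increases. So for all sufficiently large $N$, condition \eqref{eq:dlw} is both necessary and sufficient for this presentation. For the orientation that maximizes $\tau^*_\xi$, Lemma~\ref{lem:dual}, Proposition~\ref{prop:vanish} and Theorem~\ref{thm:lw} give
$$\tau^*_\xi(L)\geq\tfrac9{11}\ \text{ if }c(\eta)=0,\qquad\tau^*_\xi(L)=\tfrac3{11}\ \text{ if }c(\eta)\neq0 .$$
We have not made the threshold for $N$ explicit. The argument also does not give the analogous statement for $c^+$, since it relies on (E1).
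\end{remark}

\begin{example}
Ghiggini's universally tight contact structures with vanishing invariant \cite{gh} all arise from $(+1)$-surgeries satisfying \eqref{eq:dlw} in Stein fillable manifolds. So do the structures $\ker(\cos(nz)\,dx+\sin(nz)\,dy)$ on $T^3$ with $n\geq2$. These have Giroux torsion, hence vanishing invariant \cite{ghv}, although they are weakly fillable \cite{gi2}. Thus \eqref{eq:dlw} does not force overtwistedness, and when $b_1(Y)>0$ it does not even obstruct weak fillability.
\end{example}

\begin{thebibliography}{99}
\bibitem{bmv} R. \.I. Baykur, N. Monden and J. Van Horn-Morris, \emph{Positive factorizations of mapping classes}, Algebr. Geom. Topol. 17 (2017).
\bibitem{cmp} R. Casals, E. Murphy and F. Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. 32 (2019).
\bibitem{ce} J. Conway and J. Etnyre, \emph{Contact surgery and symplectic caps}, Bull. Lond. Math. Soc. 52 (2020).
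\bibitem{dg1} F. Ding and H. Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. 1 (2001).
\bibitem{dg2} F. Ding and H. Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004).
\bibitem{dgs} F. Ding, H. Geiges and A. Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. 28 (2004).
\bibitem{dlw} F. Ding, Y. Li and Z. Wu, \emph{Contact $(+1)$-surgeries on rational homology 3-spheres}, arXiv:2002.08572.
\bibitem{efm} J. Epstein, D. Fuchs and M. Meyer, \emph{Chekanov--Eliashberg invariants and transverse approximations of Legendrian knots}, Pacific J. Math. 201 (2001).
\bibitem{et1} J. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).
\bibitem{et2} J. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5 (2006).
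\bibitem{env} J. Etnyre, L. Ng and V. V\'ertesi, \emph{Legendrian and transverse twist knots}, J. Eur. Math. Soc. 15 (2013).
\bibitem{evz} J. Etnyre, D. S. Vela-Vick and R. Zarev, \emph{Sutured Floer homology and invariants of Legendrian and transverse knots}, Geom. Topol. 21 (2017).
\bibitem{ev} J. Etnyre and V. V\'ertesi, \emph{Legendrian satellites}, Int. Math. Res. Not. (2018).
\bibitem{gh} P. Ghiggini, \emph{Infinitely many universally tight contact manifolds with trivial Ozsv\'ath--Szab\'o contact invariants}, Geom. Topol. 10 (2006).
\bibitem{ghv} P. Ghiggini, K. Honda and J. Van Horn-Morris, \emph{The vanishing of the contact invariant in the presence of torsion}, arXiv:0706.1602.
\bibitem{gi2} E. Giroux, \emph{Une structure de contact, m\^eme tendue, est plus ou moins tordue}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem{gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM 2002, vol. II.
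\bibitem{gol} M. Golla, \emph{Ozsv\'ath--Szab\'o invariants of contact surgeries}, Geom. Topol. 19 (2015).
\bibitem{gor} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).
\bibitem{hr} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.
\bibitem{hkm} K. Honda, W. Kazez and G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.
\bibitem{lw} Y. Li and Z. Wu, \emph{A bound for rational Thurston--Bennequin invariants}, arXiv:1705.09440.
\bibitem{lwz} Z. Li, S. Wan and H. Zhou, \emph{Surgeries on knots and tight contact structures}, arXiv:2510.05294.
\bibitem{loss} P. Lisca, P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. 11 (2009).
\bibitem{mt} T. Mark and B. Tosun, \emph{Naturality of Heegaard Floer invariants under positive rational contact surgery}, J. Differential Geom. 110 (2018).
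\bibitem{ma} I. Matkovi\v c, \emph{On contact surgery and knot Floer invariants}, arXiv:2007.13684.
\bibitem{nt} L. Ng and L. Traynor, \emph{Legendrian solid-torus links}, J. Symplectic Geom. 2 (2004).
\bibitem{oz} B. \"Ozba\u gc\i, \emph{A note on contact surgery diagrams}, Internat. J. Math. 16 (2005).
\bibitem{ost} P. Ozsv\'ath and A. Stipsicz, \emph{Contact surgeries and the transverse invariant in knot Floer homology}, J. Inst. Math. Jussieu 9 (2010).
\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).
\bibitem{sa} B. Sahamie, \emph{Dehn twists in Heegaard Floer homology}, Algebr. Geom. Topol. 10 (2010).
\bibitem{sv} A. Stipsicz and V. V\'ertesi, \emph{On invariants for Legendrian knots}, Pacific J. Math. 239 (2009).
\bibitem{wan} S. Wan, \emph{Naturality of Legendrian LOSS invariant under positive contact surgery}, arXiv:2306.09516.
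\end{thebibliography}

\end{document}
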